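\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{UNIQUE RANGE SETS AND HYPERBOLICITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set $S\subset\C$ is a unique range set if every nonconstant entire function is determined by its preimage of $S$, counted with multiplicities. Such a set has at least five points, and examples with seven have been known since 1995. We prove that the minimum is five: any $n\ge5$ algebraically independent numbers form a unique range set. Moreover, under an explicit condition on $S$, uniqueness for entire functions is equivalent to uniqueness for Laurent polynomials. We finally show that unique range sets fill a dense open subset of the configurations of $n\geq 5$ points; in particular, there is one consisting of five integers.
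\end{abstract}

\tableofcontents

\section{Introduction}

By a classical theorem of Nevanlinna, a nonconstant meromorphic function is determined by the preimages of five values. Following Gross and Yang \cite{Gr,GY}, one may merge the values into a single set $S$ and forget which value is taken at which point. If a nonconstant entire function $f$ can always be recovered from the divisor $f^*S$, then $S$ is called a {\em unique range set}. The problem of finding a finite such set, and the smallest one, goes back to Gross \cite{Gr}. For the basic results we refer to \cite{YY}.

Yi \cite{Yi} and Li and Yang \cite{LY} constructed unique range sets with seven points. Four points never suffice, and five is the conjectured minimum (see \cite{LY,YY}). To our knowledge, neither five nor six has been reached. The known constructions, including Fujimoto's \cite{Fu}, apply the second main theorem to a polynomial with few critical points. For meromorphic functions the corresponding bound is eleven \cite{FR}; we do not address that problem.

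The main result of this paper is that the minimum for entire functions is five. More precisely, any $n\ge5$ numbers that are algebraically independent over $\Q$ form a unique range set (see Theorem \ref{main}). An example is
$$
\{e,\ e^{\sqrt2},\ e^{\sqrt3},\ e^{\sqrt5},\ e^{\sqrt7}\}.
$$

If $P$ is the monic polynomial with zero set $S$, two functions with the same preimage of $S$ give an entire curve in the surface $P(x)=\tau^nP(y)$, $\tau\in\C^*$. The question is thus one of hyperbolicity. The degeneracy theorems of \cite{NWY,CDY} need two independent units, and only the unit $\tau$ is at hand. The recent results \cite{GHX,XZ} concern general hypersurfaces and their complements, whereas our surface is very special.

Our limit argument resembles the scheme by which Borghesi and Tomassini \cite{BT} extend Brody's theorem \cite{Br} to Deligne--Mumford stacks. They reparametrize discs in a compact space, the coarse moduli space, where the Ascoli--Arzel\`a theorem applies. They then show that the limit lifts to the object of interest. Our compact space is a projective surface $Y$ fibred over the $\tau$-line, and the limit has to lift to a pair of nonconstant entire functions.

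In Section \ref{surf} we construct $Y$ and bound the derivatives of its sections over the exponential map. In Section \ref{metr} we show that two such sections defined on all of $\C$ cannot stay close for long, so that there are finitely many and all are algebraic (see Theorem \ref{fin}).

Uniqueness for entire functions always implies uniqueness for Laurent polynomials (Section \ref{easy}). In Section \ref{hard} we prove the converse, for $n\ge5$ and under a condition on the critical values of $P$ (see Theorem \ref{conv}). The difficulty is that $Y$ contains sections corresponding to constant pairs, and a Brody limit might be one of them. Ahlfors' theory of islands tells us where to centre the reparametrization in order to avoid this.

Finally, in Section \ref{five} we settle the problem for Laurent polynomials by differentiating with respect to the points of $S$, and we draw the consequences.

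Several ideas are borrowed. Lemma \ref{brody} is a form of the hyperbolic embeddedness of families of stable curves (cf.\ \cite{No}). Section \ref{metr} rests on the negativity of the normal bundle of a section, as do the rigidity arguments for curves over function fields \cite{Ar}. Locating a Brody limit through the distribution of area is an idea of Duval \cite{Du}. Section \ref{five} adapts the variational method of Clemens and Ein \cite{Cl,Ei}.

\section{Preliminaries}

\subsection{Notation and definitions}

\begin{itemize}
\item $D(z,r)$ is the open disc with centre $z$ and radius $r$, $D_r=D(0,r)$, and $\Delta$ is the Laplacian.
\item $S=\{a_1,\dots,a_n\}\subset\C$ is a set of $n$ points, $P(x)=\prod(x-a_i)$ and $P(x_0,x_1)=\prod(x_1-a_ix_0)$.
\item $C$ and $c$ are positive constants, which may change from line to line.
\item For a measure $\mu$ on $\C$ we set $[\mu](r)=\int_0^r\mu(D_t)\,dt/t$. A nonnegative function is identified with the measure having it as density.
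\item Asymptotic estimates in $r$ are understood as $r\to\infty$ outside a set of finite logarithmic measure.
\end{itemize}

\begin{defin}
Two holomorphic functions $f,g$ on a domain {\em share} $S$ if $P(f)$ and $P(g)$ have the same zeros with the same multiplicities. The set $S$ is a {\em unique range set} if nonconstant entire functions sharing $S$ are equal. It has {\em Laurent uniqueness} if nonconstant elements of $\C[t,t^{-1}]$ sharing $S$ on $\C^*$ are equal.
\end{defin}

\subsection{Covering surfaces}

Let $F$ be a nonconstant meromorphic function on $\C$, and give $\PP^1$ the spherical metric of area $1$. Let $A_F(t)$ be the area of $F(D_t)$ and $\ell_F(t)$ the length of $F(\partial D_t)$, both counted with multiplicity. Put $T_F(r)=\int_0^rA_F(t)\,dt/t$.

The first main theorem \cite[Chapter 1]{Ha} gives, for each $b\ne F(0)$ and each measure $\alpha$ on $\PP^1$ with bounded density,
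\begin{equation}\label{fmt}
[F^*b](r)\le T_F(r)+O(1),\qquad [F^*\alpha](r)\ge\alpha(\PP^1)\,T_F(r)-O(1).
\end{equation}

An {\em island} in $D_t$ over a Jordan domain $V$ is a component of $F^{-1}(V)$ that is relatively compact in $D_t$. It is {\em simple} if $F$ is injective on it. We recall the two theorems of Ahlfors \cite{Ah}, \cite[Chapter 5]{Ha}.

\begin{theorem}\label{ahl}
Let $V_1,\dots,V_q\subset\PP^1$, $q\ge3$, be Jordan domains with piecewise analytic boundaries and disjoint closures. There is a constant $C$ such that, for all $t>0$,
\begin{itemize}
\item[1)] the area of $F(D_t\cap F^{-1}(V_j))$, with multiplicity and divided by the area of $V_j$, is at most $A_F(t)+C\ell_F(t)$;
\item[2)] the total number of islands in $D_t$ over $V_1,\dots,V_q$, counted without multiplicity, is at least $(q-2)A_F(t)-C\ell_F(t)$.
\end{itemize}
\end{theorem}

If $U$ is a positive increasing function, then $rU'(r)\le U(r)^{3/2}$ outside a set of finite logarithmic measure (Borel's lemma). Since $\ell_F(t)^2\le CtA_F'(t)$, the Cauchy--Schwarz inequality gives
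\begin{equation}\label{len}
\int_0^r\ell_F(t)\frac{dt}t=O\Big(\sqrt{A_F(r)\log r}\Big)=O\Big(T_F(r)^{3/4}\sqrt{\log r}\Big).
\end{equation}

\section{The compact surface of a finite set}\label{surf}

Let $c_1,\dots,c_{n-1}$ be the zeros of $P'$, listed with multiplicity. The values $P(c_i)$ are nonzero.

\smallskip
{\bf General assumption.} {\em In Sections \ref{surf}, \ref{metr} and \ref{hard} we assume that $n\ge5$ and that}
\begin{equation}\tag{$*$}
\text{\em the numbers }P(c_i)/P(c_j),\ i\ne j,\ \text{\em are pairwise distinct and different from }1.
\end{equation}

Condition $(*)$ says that a certain polynomial in $a_1,\dots,a_n$ with rational coefficients does not vanish. This polynomial is not identically zero. Indeed, the critical values of $x^n-nx+\lambda$ are $\lambda-(n-1)\zeta$ with $\zeta^{n-1}=1$, and they satisfy $(*)$ for general $\lambda$.

\subsection{The fibres}

Let $Y\subset\PP^3\times\PP^1$ be the closure of the set of points $\big((x_0:x_1:y_0:y_1),\tau\big)$, $\tau\in\C$, such that
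$$
P(x_0,x_1)=P(y_0,y_1),\qquad y_0=\tau x_0 .
$$
Let $\pi:Y\to\PP^1$ be the second projection. On the open set $Y^\circ=\{x_0y_0\ne0\}$ we use the functions $x=x_1/x_0$ and $y=y_1/y_0$, so that
$$
Y^\circ=\{(x,y,\tau)\in\C^2\times\C^*:\ P(x)=\tau^nP(y)\}.
$$
If entire functions $f,g$ share $S$, then $P(f)=e^{nh}P(g)$ for an entire function $h$, and $(f,g,e^h)$ is a holomorphic map $\C\to Y^\circ$.

\begin{lemma}\label{fib}
The surface $Y$ is smooth and $L:=K_Y\otimes\pi^*K_{\PP^1}^{-1}=\mathcal O(n-3,1)|_Y$. The fibres of $\pi$ are plane curves of degree $n$, and the critical points of $\pi$ are nondegenerate and lie in $Y^\circ$. If $\tau^n=1$, the fibre over $\tau$ consists of the line $x=y$ and a smooth curve of degree $n-1$, meeting in $n-1$ points. All other fibres are irreducible of geometric genus at least $2$.
\end{lemma}

\begin{proof}
The surface $P(x_0,x_1)=P(y_0,y_1)$ in $\PP^3$ is smooth, because $P$ has simple zeros. It meets the line $x_0=y_0=0$ in $n$ distinct points, and $Y$ is its blow-up at these points. As $Y$ is a complete intersection of type $(n,0),(1,1)$, adjunction gives the formula for $L$.

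The fibres over $0$ and $\infty$ are smooth. For $\tau\in\C^*$ the fibre has $n$ distinct, hence smooth, points at infinity. Its singular points are the points $(c_i,c_j)$ with $\tau^n=P(c_i)/P(c_j)$. By $(*)$ the $c_i$ are distinct, so these are nondegenerate critical points of $\pi$.

If $\tau^n=1$, there are exactly $n-1$ nodes, all on the line $x=y$. Otherwise there is at most one node. The fibre is then irreducible, since a reducible nodal curve of degree $n$ has at least $n-1$ nodes, and its genus is at least $(n-1)(n-2)/2-1$.
\end{proof}

In particular, every component of the smooth locus of every fibre is hyperbolic.

Let $\omega_N=i\partial\bar\partial\log|\cdot|^2$ on $\PP^N$ and $\omega=(n-3)\omega_3+\omega_1$. For a holomorphic curve $\varphi$ in $Y$, define $\|\varphi'\|$ by $\varphi^*\omega=\|\varphi'\|^2\,i\,dz\wedge d\bar z$. Away from the nodes, $L^{-1}$ is the tangent bundle along the fibres. Its standard metric $|\cdot|_L$ satisfies
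\begin{equation}\label{curv}
\Delta\log|\sigma\circ\varphi|_L=2\|\varphi'\|^2
\end{equation}
for every local holomorphic section $\sigma$ of $L^{-1}$ without zeros.

\subsection{Compactness}

Let $\Sigma\subset\PP^1$ consist of $0$, $\infty$ and the critical values of $\pi$. It has more than three points.

\begin{lemma}\label{brody}
There is a constant $C$, locally uniform in $S$, such that $\|\varphi'(0)\|\le C$ for every holomorphic map $\varphi:D_1\to Y$ for which $(\pi\circ\varphi)^{-1}(\Sigma)$ has at most one point.
\end{lemma}

\begin{proof}
Suppose not. Then there are sets $S_k\to S$, with corresponding $Y_k$ and $\Sigma_k$, and admissible maps $\varphi_k:D_1\to Y_k$ with $\|\varphi_k'(0)\|\to\infty$. By Brody's lemma \cite{Br}, after affine reparametrization a subsequence converges to a nonconstant map $\psi:\C\to Y$. Recall that every holomorphic map from $\C$ or $\C^*$ to a hyperbolic curve is constant.

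If $\pi\circ\psi$ were nonconstant, by Hurwitz's theorem it would take values in $\Sigma$ at no more than one point, which is impossible. So $\psi$ lies in a fibre.

Suppose that $\psi(z_0)$ is a node. By the Morse lemma, near this node $Y_k$ has coordinates $\zeta_1,\zeta_2$, converging as $k\to\infty$, in which $\pi=\tau_k+\zeta_1\zeta_2$ with $\tau_k\in\Sigma_k$. One of the functions $\zeta_1\circ\psi$, $\zeta_2\circ\psi$ has an isolated zero at $z_0$. Hence the reparametrized map $\pi\circ\varphi_k$ takes the value $\tau_k$ near $z_0$, and there is at most one such $z_0$. Away from it, $\psi$ takes values in the smooth locus of a fibre. Thus $\psi$ is constant, a contradiction.
\end{proof}

\begin{defin}
A {\em section} over an open set $\Omega\subset\C$ is a holomorphic map $s:\Omega\to Y$ with $\pi(s(z))=e^z$. It is {\em entire} if $\Omega=\C$.
\end{defin}

The set $\exp^{-1}(\Sigma)$ is uniformly discrete and lies in a vertical strip. By $(*)$, this holds locally uniformly in $S$. Lemma \ref{brody} therefore gives

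\begin{cor}\label{norm}
There is a constant $C$, locally uniform in $S$, such that $\|s'(z)\|\le C$ for every section over $D(z,1)$. For an entire section,
$$
\frac1{2\cosh(\Re z)}\le\|s'(z)\|\le\frac{C}{1+|\Re z|}.
$$
\end{cor}

The lower bound is the norm of the derivative of $\pi\circ s$.

\section{Metric structures}\label{metr}

In this section we write $z=\xi+i\eta$.

\subsection{The distance between two sections}

Let $K\subset Y$ be the closure of the union of the images of all entire sections. By Corollary \ref{norm}, $\|d\pi\|\ge c/\cosh\xi$ at $s(z)$. Since the nodes lie over $\C^*$, the set $K$ contains no node.

Let $d(p,q)=|p\wedge q|/(|p||q|)$ be the chordal distance of $\PP^3$. It is a distance on each fibre of $\pi$; denote its infinitesimal form by $|\cdot|_d$. Fix a smooth function $\kappa$ on $Y$ which, near $K$, equals $\log(|\nu|_d/|\nu|_L)$ for the nonzero vectors $\nu$ tangent to the fibres. Fix also a smooth function $\chi\ge0$ of integral $1$ supported in $D_1$.

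To two distinct entire sections $s_1,s_2$ we associate the functions
$$
u=\log d(s_1,s_2)-\kappa\circ s_1-\max|\kappa|,\qquad v=\chi*u .
$$
Put $\theta(\xi)=\frac14\cosh^{-2}(|\xi|+1)$. For $X>1$ and $\eta\in\R$, put
$$
B_\eta=\{z:\ |\Re z|\le X+1,\ |\Im z-\eta|\le2\}.
$$

\begin{lemma}\label{dist}
There is a constant $C_0$, and for every $X>1$ there are constants $\delta,M>0$, all independent of $s_1$ and $s_2$, such that
\begin{itemize}
\item[1)] $v\le0$ and $\Delta v\ge-C_0/(1+\xi^2)$;
\item[2)] if $d(s_1,s_2)<\delta$ on $B_\eta$, then $\Delta v(\xi+i\eta)\ge\theta(\xi)$ for $|\xi|\le X$;
\item[3)] otherwise $v(i\eta\pm i)\ge-M$.
\end{itemize}
\end{lemma}

\begin{proof}
1) Clearly $u\le0$. For local holomorphic lifts to $\C^4$, the function $\log|s_1\wedge s_2|$ is subharmonic. Hence $\Delta u\ge-C(\|s_1'\|^2+\|s_2'\|^2)$, and Corollary \ref{norm} applies.

2) Cover $K$ by finitely many charts with coordinates $(\pi,\zeta)$. By Corollary \ref{norm} there is $r_1>0$ with the following property: if $\delta$ is small, then on each disc of radius $r_1$, intersected with $B_\eta$, both sections lie in one chart. There
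$$
u=\log|\zeta(s_1)-\zeta(s_2)|+\log|\partial_\zeta\circ s_1|_L-\max|\kappa|+O(\delta),
$$
with a uniform error term. The first term is subharmonic. By \eqref{curv}, the Laplacian of the second is at least $\frac12\cosh^{-2}\xi$.

Write $\chi$ as a finite sum of smooth nonnegative functions supported in discs of radius $r_1$. Testing $u$ against the Laplacians of their translates gives $\Delta v\ge2\theta-C\delta$ at the points in question. Choose $\delta$ so that $C\delta\le\theta(X)$.

3) The function $u+C\xi^2$ is subharmonic and uniformly bounded above near $B_\eta$. It is at least $\log\delta-2\max|\kappa|$ at some point of $B_\eta$. By the compactness theorem for subharmonic functions, its $L^1$ norm on $B_\eta$ is uniformly bounded.
\end{proof}

\subsection{Finiteness of the entire sections}

\begin{theorem}\label{fin}
There are only finitely many entire sections. Each has the form $s(z)=\tilde s(e^{z/m})$, with $m\ge1$ an integer and $\tilde s:\PP^1\to Y$ holomorphic.
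\end{theorem}

\begin{proof}
Choose $X>1$ such that
$$
\int_X^\infty\frac{C_0\,d\xi}{1+\xi^2}\le\frac12\int_0^1\theta\,d\xi,
$$
and take the corresponding $\delta$ and $M$. Let $q$ be the even $C^1$ function with $q(0)=0$ whose second derivative is $-\theta/2$ on $[0,1]$, zero on $(1,X)$, and $C_0/(1+\xi^2)$ on $[X,\infty)$. Then $q\le0$.

Given distinct entire sections $s_1,s_2$, put $W(z)=v(z)+q(\xi)$, so that $W\le0$. Let $I\subset\R$ be the open set of those $\eta$ for which $d(s_1,s_2)<\delta$ on $B_\eta$. By 1) and 2) of Lemma \ref{dist},
\begin{equation}\label{sub}
\Delta W\ge c_0\,\mathbf 1_{\{|\xi|\le1\}}\quad\text{on }\{\eta\in I\},\qquad c_0=\theta(1)/2 .
\end{equation}

Suppose that $(0,l)\subset I$ with $l\ge8$. The Green function of the disc $D(il/2,l/2)$ with pole at $i$ is
$$
\mathfrak g(z)=\frac12\log\Big(1+\frac{4(l-1)(l\eta-\eta^2-\xi^2)}{l^2\,|z-i|^2}\Big).
$$
For $|\xi|\le1$ and $2\le\eta\le l/2$ we have $l\eta-\eta^2-\xi^2\ge l\eta/4$ and $|z-i|\le\eta$. Hence $\mathfrak g(z)\ge1/(8\eta)$ there. Since $W\le0$, the Riesz formula and \eqref{sub} give
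\begin{equation}\label{green}
W(i)\le-\frac1{2\pi}\int\mathfrak g\,\Delta W\le-\frac{c_0}{8\pi}\log\frac l4 .
\end{equation}

As $W(i)$ is finite, $I\ne\R$. So every component of $I$ has a finite endpoint, which does not belong to $I$. Apply \eqref{green} at this endpoint, after a translation and possibly a reflection of the variable $\eta$. By 3) of Lemma \ref{dist}, the left side is at least $-M$. Thus the components of $I$ have length at most a constant $l_0$ independent of $s_1,s_2$.

If there were infinitely many entire sections, by the Ascoli--Arzel\`a theorem two distinct ones would be $\delta$-close on the rectangle $|\xi|\le X+1$, $|\eta|\le l_0+3$. Then $I\supset[-l_0,l_0]$, a contradiction.

Translation by $2\pi i$ permutes the entire sections, so each has a period $2\pi im$. Hence $s(z)=\tilde s(e^{z/m})$ with $\tilde s:\C^*\to Y$. By Corollary \ref{norm}, $\tilde s$ has finite area, so it extends to $\PP^1$.
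\end{proof}

\section{Entire uniqueness implies Laurent uniqueness}\label{easy}

This implication needs no assumption on $S$. It yields the known lower bound, which we include for completeness.

\begin{prop}\label{low}
A unique range set has Laurent uniqueness. A set with at most four points has neither property.
\end{prop}

\begin{proof}
If $F,G$ share $S$ on $\C^*$, then $F(e^z),G(e^z)$ share $S$ on $\C$.

If $n\le4$, some M\"obius transformation $\gamma\ne\mathrm{id}$ preserves $S$; for $n=4$, use a double transposition. Put $F=t$ if $\gamma$ is affine, and $F=t+\gamma^{-1}(\infty)$ otherwise. Then $F$ and $\gamma\circ F$ are distinct nonconstant Laurent polynomials sharing $S$.
\end{proof}

\section{Laurent uniqueness implies entire uniqueness}\label{hard}

\begin{theorem}\label{conv}
Let $n\ge5$ and let $S$ satisfy $(*)$. If $S$ is not a unique range set, then
\begin{itemize}
\item[i)] there are entire functions $F,G$ and a point $w_0$ such that
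$$
P(F(w))=e^{nw}P(G(w)),\quad F(w_0),G(w_0)\in S,\quad|w_0|\le C_1,\quad|F'(w_0)|\ge1/C_1,
$$
where $C_1$ is locally uniform in $S$;
\item[ii)] $S$ does not have Laurent uniqueness.
\end{itemize}
\end{theorem}

Statement i) implies statement ii). Indeed, $G$ is nonconstant, for otherwise $P(G)\equiv0$ and $F$ would be constant. Moreover $F\ne G$, since $e^{nw}\not\equiv1$. The map $(F,G,e^w)$ is an entire section. By Theorem \ref{fin}, $F$ and $G$ are rational functions of $t=e^{w/m}$ without poles in $\C^*$. Thus they are Laurent polynomials sharing $S$.

The rest of the section proves i). Let $f\ne g$ be nonconstant entire functions with $P(f)=e^{nh}P(g)$. Put $\tau=e^h$ and $\varphi=(f,g,\tau):\C\to Y^\circ$. There are two cases.

\subsection{Case 1: $h$ is constant}

Then $\varphi$ is a nonconstant map to a component of a fibre. By Lemma \ref{fib}, the only component of genus less than $2$ is the line $x=y$. Since $f\ne g$, this case does not occur.

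\subsection{Case 2: $h$ is not constant}

After a translation we may assume $P(f(0))\ne0$ and $\tau(0)\notin\Sigma$. Put $T=T_f+T_g$. As $\tau^n=P(f)/P(g)$ and $h$ is nonconstant,
\begin{equation}\label{gr}
cr\le T_\tau(r)\le T(r)+O(1).
\end{equation}

Choose $\varepsilon>0$ so that the discs $V_a=D(a,3\varepsilon)$, $a\in S$, have disjoint closures. Call a zero $z_0$ of $P(f)$ {\em doubly simple} if it lies in a simple island of $f$ over $V_{f(z_0)}$ and in a simple island of $g$ over $V_{g(z_0)}$. Let $n_0(t)$ be the number of doubly simple points whose two islands are islands in $D_t$.

\begin{lemma}\label{count}
$\displaystyle\int_0^rn_0(t)\frac{dt}t\ge\Big(\frac n2-2-o(1)\Big)T(r)$.
\end{lemma}

\begin{proof}
Let $\nu(t)$ be the number of zeros of $P(f)$, or equivalently of $P(g)$, in $D_t$, with multiplicity. The function $f$ has no island over a disc around $\infty$. By Theorem \ref{ahl}, it has at least $(n-1)A_f-C\ell_f$ islands over the discs $V_a$.

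A simple island contains one zero of $P(f)$, and any other island contains at least two. So $f$ has at least $2(n-1)A_f-\nu-C\ell_f$ simple islands. The same holds for $g$. The zeros in the simple islands of $f$ and of $g$ form two subsets of a set with at most $\nu$ elements, whence
$$
n_0\ge2(n-1)(A_f+A_g)-3\nu-C(\ell_f+\ell_g).
$$
Applying \eqref{fmt} to both $f$ and $g$ gives $\int_0^r\nu\,dt/t\le\frac n2T+O(1)$. Integrate the last display and use \eqref{len} and \eqref{gr}.
\end{proof}

Let $z_0$ be doubly simple and $a=f(z_0)$. Let $\psi:V_a\to\C$ be the inverse branch of $f$ with $\psi(a)=z_0$, and put $J(z_0)=\psi(D(a,\varepsilon))$. The sets $J(z_0)$ are pairwise disjoint.

\begin{lemma}\label{loc}
There are constants $C_2,c_2>0$, with $C_2$ locally uniform in $S$, such that for every doubly simple point $z_0$
$$
|\Re h|\le C_2\ \text{ and }\ |h'|\le C_2|f'|\ \text{ on }J(z_0),\qquad\int_{J(z_0)}\|\varphi'\|^2\ge c_2 .
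$$
\end{lemma}

\begin{proof}
Put $\gamma=g\circ\psi$ and $b=\gamma(a)$. The function $P(\gamma)$ vanishes only at $a$, so $\gamma$ omits $S\smallsetminus\{b\}$. By Schottky's theorem, $|\gamma|\le C$ on $\overline{D(a,2\varepsilon)}$. In particular, $|g'(z_0)/f'(z_0)|=|\gamma'(a)|\le C$. Exchanging $f$ and $g$ gives $|\gamma'(a)|\ge1/C$.

Consider the nowhere vanishing function $e^{-nh\circ\psi}=P(\gamma(x))/P(x)$. By the maximum principle it is bounded on $D(a,2\varepsilon)$. Its value at $a$ is $P'(b)\gamma'(a)/P'(a)$, which is bounded away from zero. By Harnack's inequality, $\Re(h\circ\psi)$ and its gradient are bounded on $D(a,\varepsilon)$. This gives the first two estimates.

It follows that $\varphi(J(z_0))$ lies in a fixed compact subset of $Y^\circ$. Hence $|f'|\le C\|\varphi'\|$ on $J(z_0)$, while $\int_{J(z_0)}|f'|^2=\pi\varepsilon^2$.
\end{proof}

For $z\in\C$, let $\varrho(z)\in[0,\infty]$ be the largest radius such that $h$ has a holomorphic inverse on $D(h(z),\varrho(z))$ sending $h(z)$ to $z$. For $R>0$, put
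$$
E_R=\{z:\ |\Re h(z)|\le R,\ \varrho(z)<R\}.
$$

\begin{lemma}\label{bad}
For every fixed $R$, we have $[\mathbf 1_{E_R}\|\varphi'\|^2](r)=o(T_\tau(r))$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{base}
[\mathbf 1_{E_R}|h'|^2](r)=o(T_\tau(r)).
\end{equation}
Take an integer $m\ge R+2$ and put $H=e^{h/m}$, so that $T_H=T_\tau/m+O(1)$. For $0\le j<m$, let $V_j$ be the image under $e^{w/m}$ of the rectangle
$$
|\Re w|<2R+1,\qquad|\Im w-2\pi j|<R+4 .
$$
This is a Jordan domain. If $z\in E_R$, then $D(h(z),R)$ lies in one of these rectangles modulo $2\pi im$. For the corresponding $j$, the point $z$ belongs to $H^{-1}(V_j)$ but to no simple island over $V_j$.

Let $A_j(t)$ be the normalized area in 1) of Theorem \ref{ahl}. Let $p_1(t)$ and $p_2(t)$ be the numbers of simple and nonsimple islands of $H$ in $D_t$ over $V_j$. Since $H$ has no islands over small discs around $0$ and $\infty$,
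$$
A_H-C\ell_H\le p_1+p_2\le p_1+2p_2\le A_j\le A_H+C\ell_H .
$$
Hence $A_j-p_1\le4C\ell_H$: the area over $V_j$ outside the simple islands is $O(\ell_H)$. On $E_R$, the spherical derivative of $H$ is comparable to $|h'|$. So \eqref{base} follows from \eqref{len} and \eqref{gr}.

Now let $\rho|dz|$ be the complete metric of curvature $-1$ on $\C\smallsetminus\tau^{-1}(\Sigma)$. Lemma \ref{brody}, applied to the universal covering, gives $\|\varphi'\|\le C\rho$. Let $\alpha$ be the hyperbolic area measure of $\PP^1\smallsetminus\Sigma$. Its total mass is $\alpha_0=2\pi(\#\Sigma-2)$, and $\rho^2\ge\tau^*\alpha$ by the Schwarz lemma.

In the sense of distributions,
$$
\Delta\log\rho=\rho^2-2\pi\sum_{p\in\tau^{-1}(\Sigma)}\delta_p .
$$
By concavity of the logarithm and two applications of Borel's lemma, the mean of $\log\rho$ on $\partial D_r$ is at most $C\log[\rho^2](r)$. As $\tau$ omits $0$ and $\infty$, Jensen's formula and \eqref{fmt} give
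$$
[\rho^2]\le\alpha_0T_\tau+C\log[\rho^2]+O(1),\qquad\text{so that}\qquad[\rho^2]\le(\alpha_0+o(1))T_\tau .
$$

Let $Q\subset\PP^1\smallsetminus\Sigma$ be compact. The measure $\mathbf 1_Q\alpha$ has bounded density, so $\tau^*(\mathbf 1_Q\alpha)\le C|h'|^2$. By \eqref{fmt} and \eqref{base},
$$
[\mathbf 1_{\C\smallsetminus E_R}\,\rho^2]\ge[\tau^*(\mathbf 1_Q\alpha)]-C[\mathbf 1_{E_R}|h'|^2]\ge(\alpha(Q)-o(1))T_\tau .
$$
Subtracting, we get $[\mathbf 1_{E_R}\rho^2]\le(\alpha_0-\alpha(Q)+o(1))T_\tau$. Since $\alpha_0-\alpha(Q)$ can be made arbitrarily small, the lemma follows.
\end{proof}

\subsection{Lifting the limit}

We claim that $\varrho$ is unbounded on the doubly simple points. Suppose that $\varrho<R_1$ at all of them. By Lemma \ref{loc}, each point of $J(z_0)$ is joined to $z_0$ by a path whose image under $h$ has length less than $C_2\varepsilon$. Hence $\varrho<R_1+C_2\varepsilon$ on $J(z_0)$, and all the sets $J(z_0)$ lie in $E_R$ for one fixed $R$. They are disjoint, so
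$$
c_2\int_0^rn_0(t)\frac{dt}t\le[\mathbf 1_{E_R}\|\varphi'\|^2](r)=o(T(r))
$$
by Lemma \ref{bad} and \eqref{gr}. This contradicts Lemma \ref{count}, because $n\ge5$.

Choose doubly simple points $z_k$ with $\varrho(z_k)\to\infty$. Choose integers $N_k$ such that $w_k=h(z_k)-2\pi iN_k$ satisfies $|\Im w_k|\le\pi$. Then $|w_k|\le C_2+\pi$, and we may assume that $w_k\to w_0$ and that $f(z_k)$, $g(z_k)$ do not depend on $k$.

Let $\psi_k$ be the inverse branch of $h$ through $z_k$. The maps
$$
s_k(w)=\varphi\big(\psi_k(w+2\pi iN_k)\big)
$$
are sections over $D(w_k,\varrho(z_k))$. By Corollary \ref{norm}, a subsequence converges in the compact surface $Y$ to an entire section $s$.

The sections $s_k$ avoid the divisor $x_0y_0=0$, and $s(w_0)$ is not on it. By Hurwitz's theorem, $s$ takes values in $Y^\circ$. Thus $F=x\circ s$ and $G=y\circ s$ are entire functions. They satisfy $P(F)=e^{nw}P(G)$ and $F(w_0),G(w_0)\in S$. Finally, by Lemma \ref{loc},
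$$
|F'(w_0)|=\lim_k\Big|\frac{f'(z_k)}{h'(z_k)}\Big|\ge\frac1{C_2}.
$$
This proves i), and with it Theorem \ref{conv}.\hfill$\Box$

\section{Unique range sets with five points}\label{five}

\subsection{Laurent polynomials}

\begin{prop}\label{laur}
If $n\ge5$ and $a_1,\dots,a_n$ are algebraically independent over $\Q$, then $S$ has Laurent uniqueness.
\end{prop}

\begin{proof}
Let $F,G$ be nonconstant Laurent polynomials sharing $S$ on $\C^*$. Let $A,B$ be their polar divisors on $\PP^1$, of degrees $d_1,d_2$.

For each $j\ge0$ there is a derivation $\partial_j$ of the field $\C$ with $\partial_ja_i=a_i^j$ for all $i$. Let it act on the coefficients of Laurent polynomials. Write $\dot F=t\,dF/dt$, and put
$$
\Omega_j=\dot G\,\partial_jF-\dot F\,\partial_jG,\qquad\Xi_j=\Omega_{j+2}-(F+G)\,\Omega_{j+1}+FG\,\Omega_j .
$$
The poles of $\Omega_j$ are bounded by $A+B$. Hence $\Xi_j$ is a section of $\mathcal O(2A+2B)$.

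We claim that this section vanishes at every zero $p\in\PP^1$ of $P(F)$, to at least the order $\mu$ of that zero. Put $a=F(p)$, and let $O(k)$ denote a function of order at least $k$ at $p$.

Suppose first that $p\in\C^*$, and put $b=G(p)$. Then $F-a$ and $G-b$ both have order exactly $\mu$. Applying $\partial_j$ to their expansions in powers of $t-p$ gives
$$
\partial_jF=a^j-(\partial_jp)F'+O(\mu),\qquad\partial_jG=b^j-(\partial_jp)G'+O(\mu).
$$
The terms containing $\partial_jp$ cancel in $\Omega_j$, so
\begin{equation}\label{om}
\Omega_j=a^j\dot G-b^j\dot F+O(\mu).
\end{equation}
Consequently
$$
\Xi_j=a^j(a-F)(a-G)\dot G-b^j(b-F)(b-G)\dot F+O(\mu)=O(\mu).
$$

Suppose next that $p\in\{0,\infty\}$, and let $\beta\ge0$ be the coefficient of $B$ at $p$. The coefficient of $A$ at $p$ is zero. Here $\partial_jF=a^j+O(\mu)$ and $\dot F=O(\mu)$, so $\Omega_j=a^j\dot G+O(\mu-\beta)$. Therefore
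$$
\Xi_j=a^j(a-F)(a-G)\dot G+O(\mu-2\beta)=O(\mu-2\beta),
$$
which proves the claim.

By symmetry, the claim also holds for the zeros of $P(G)$. So the section $\Xi_j$ has at least $n\max(d_1,d_2)>2(d_1+d_2)$ zeros, and it vanishes identically.

The functions $\Lambda_j=\Omega_{j+1}-G\Omega_j$ thus satisfy $\Lambda_{j+1}=F\Lambda_j$. Their degrees are bounded and $F$ is nonconstant, so they all vanish. Then $\Omega_{j+1}=G\Omega_j$, and for the same reason all the $\Omega_j$ vanish.

In \eqref{om}, both $\dot F$ and $\dot G$ have order exactly $\mu-1$. Taking $j=0$ and $j=1$, we find $a=b$. Hence $F-G$ vanishes at every zero of $P(F)$ in $\C^*$, to at least the same order. As $F$ has a pole at $0$ or $\infty$, there are at least $(n-1)d_1$ such zeros, and likewise at least $(n-1)d_2$. Their number exceeds $d_1+d_2$, so $F=G$.
\end{proof}

\subsection{Entire functions}

\begin{theorem}\label{main}
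Any $n\ge5$ complex numbers that are algebraically independent over $\Q$ form a unique range set. The least cardinality of a unique range set for entire functions is five.
\end{theorem}

\begin{proof}
Algebraically independent numbers satisfy $(*)$. Apply Theorem \ref{conv} and Proposition \ref{laur}. The lower bound is Proposition \ref{low}.
\end{proof}

The five numbers displayed in the Introduction are algebraically independent by the Lindemann--Weierstrass theorem. Transcendence, however, is not needed for existence.

\begin{cor}
Let $n\ge5$. Among the sets of $n$ points satisfying $(*)$, the unique range sets form a dense open subset in the Euclidean topology. Some unique range set consists of $n$ integers.
\end{cor}

\begin{proof}
Density follows from Theorem \ref{main}.

Let $S$ satisfy $(*)$ and be a limit of sets $S_k$ that are not unique range sets. For large $k$, take $F_k,G_k,w_k$ for $S_k$ as in i) of Theorem \ref{conv}. The constants there and in Corollary \ref{norm} are locally uniform. So, along a subsequence, $w_k\to w_0$ and the sections $(F_k,G_k,e^w)$ converge to an entire section $s$ of $Y$ with $s(w_0)\in Y^\circ$.

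By Hurwitz's theorem, $s=(F,G,e^w)$ with $F,G$ entire. Moreover $G(w_0)\in S$ and $F'(w_0)\ne0$. As in the proof that i) implies ii), $F$ and $G$ are distinct nonconstant functions sharing $S$. So $S$ is not a unique range set, which proves openness.

Finally, take $n$ real algebraically independent numbers. Nearby rational numbers form a unique range set, and the property is preserved when we multiply them by a common denominator.
\end{proof}

This argument does not exhibit an explicit set of integers.

\end{document}
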